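\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[width=15.5cm,top=3cm,bottom=3cm]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\db}{\overline\partial}
\newcommand{\pr}{\partial}
\newcommand{\ep}{\epsilon}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\cM}{\mathcal M}
\newcommand{\cW}{\mathcal W}
\newcommand{\cP}{\mathcal P}
\newcommand{\sL}{\mathsf L}
\newcommand{\sR}{\mathsf R}
\newcommand{\sH}{\mathsf H}
\newcommand{\sP}{\mathsf P}
\newcommand{\sT}{\mathsf T}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\supp}{\operatorname{supp}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title[Szeg\H{o} kernel asymptotics for CR line bundles]{A direct proof of the Szeg\H{o} kernel asymptotics for high powers of CR line bundles}
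\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be a Hermitian CR line bundle over an abstract CR manifold, compact or not, and let $\Pi^{(q)}_{k,\le\lambda}$ be the spectral projection for $[0,\lambda]$ of the Kohn Laplacian on $L^k$-valued $(0,q)$ forms. Hsiao proved that, under condition $Y(q)$, suitable microlocal cut-offs of $\Pi^{(q)}_{k,\le k^{-N_0}}$ are oscillatory integrals with complex phase, up to an error that improves with $N_0$. We give a short proof which uses neither the heat equation method nor the calculus of complex Fourier integral operators. It shows that the error is $O(k^{-\infty})$ for each fixed $N_0$, and that $\lambda$ may be as large as $k^c$ for any $c<1$. The expansion of the Szeg\H{o} kernel under a small spectral gap follows.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of the main results}

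To embed a CR manifold into projective space by a line bundle $L$, one needs many CR sections of $L^k$, and so one is led to the Szeg\H{o} kernel for large $k$. The model for its description is the theorem of Boutet de Monvel and Sj\"ostrand \cite{BdMS}. Analogues for forms were obtained by Berman and Sj\"ostrand \cite{BS} on complex manifolds and by Hsiao \cite{H10} on CR manifolds. Hsiao and Marinescu \cite{HM14} treated forms of low energy on complex manifolds.

For CR line bundles the basic result is due to Hsiao \cite[Theorem 1.1]{H18}. His proof adds a variable, constructs a heat parametrix in the manner of Menikoff and Sj\"ostrand \cite{MS78}, and lets the time tend to infinity. It then removes the superfluous variables by the complex stationary phase method of Melin and Sj\"ostrand \cite{MS74}. The later expansions in \cite{HM17,HLM} rest on the same construction. Our purpose is to prove this theorem from Kohn's subelliptic estimate, the harmonic oscillator and Taylor's formula.

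We first fix the setting. Let $(X,T^{1,0}X)$ be a paracompact orientable CR manifold of dimension $2n-1$, $n\ge2$. Give $\mathbb CTX$ a Hermitian metric which is real on real vectors and makes $T^{1,0}X$ orthogonal to $T^{0,1}X$. Let $dv_X$ be its volume form and $\omega_0$ a real unit one-form annihilating $T^{1,0}X\oplus T^{0,1}X$. Let $L$ be a Hermitian CR line bundle. The Gaffney extension $\Box^{(q)}_{b,k}$ of the Kohn Laplacian on $L^2_{(0,q)}(X,L^k)$ is self-adjoint and non-negative. Its spectral projection for $[0,\lambda]$ is denoted by $\Pi^{(q)}_{k,\le\lambda}$.

Let $D\Subset X$ be a coordinate patch on which $T^{0,1}X$ has an orthonormal frame and $L$ has a CR frame $e_L$, with $|e_L|^2=e^{-2\phi}$. Over $D$ we identify a form $u$ with $e^{k\phi}e_L^k\otimes u$. A hat denotes the resulting localization of an operator, and kernels are taken with respect to $dv_X$. For sections $U,U'$ of $T^{1,0}X$ put
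\[
\mathcal L(U,\overline{U'})=\tfrac1{2i}\,\omega_0([U,\overline{U'}]),\qquad
M^\phi(U,\overline{U'})=d(\db_b\phi-\pr_b\phi)(U,\overline{U'}).
\]
Condition $Y(q)$ asks that the Levi form $\mathcal L$ have at least $\max(q+1,n-q)$ eigenvalues of one sign, or at least $\min(q+1,n-q)$ of each sign. Put
\[
\gamma=-2\im\db_b\phi,\qquad \eta_s=\gamma+s\omega_0,\qquad
\Sigma=\{(x,\eta_s(x));\ x\in D,\ s\in\R\}\subset T^*D.
\]
We use $(x,s)$ as coordinates on $\Sigma$. Fix $n_-$, and let $\Sigma'\subset\Sigma$ be the open set where $M^\phi_x-2s\mathcal L_x$ is non-degenerate with $n_-$ negative eigenvalues. At a point of $\Sigma'$, take an orthonormal eigenbasis $\overline Z_1,\dots,\overline Z_{n-1}$ of this form, with the negative eigenvalues first, and let $e_j$ be dual to $Z_j$. We write $\pi_{x,s}$ for the orthogonal projection onto the line spanned by $e_1\wedge\dots\wedge e_{n_-}$.

\subsection{Main results: the spectral kernel}
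Let $D_0\Subset D$ and $V\Subset T^*D$ be open, with $\overline V\cap\Sigma\subset\Sigma'$. Let $I_k$ be a properly supported classical semi-classical pseudodifferential operator of order $0$ on $(0,q)$ forms over $D$. We assume that, up to a smooth kernel which is $O(k^{-\infty})$,
\begin{equation}\label{e-I}
I_ku(x)=\Big(\frac k{2\pi}\Big)^{2n-1}\iint e^{ik\langle x-y,\eta\rangle}\big(\alpha(x,\eta,k)+\beta(x,y,\eta,k)\big)u(y)\,dy\,d\eta .
\end{equation}
Here $\alpha\sim\sum k^{-j}\alpha_j$ and $\supp\alpha\cap T^*D_0\Subset V$, while $\beta$ vanishes when $(x,\eta)$ is in some neighbourhood of $\Sigma\cap T^*D_0$. Symbols of order $0$ are understood to be bounded with all derivatives, uniformly in $\eta$ and $k$, and support conditions are uniform in $k$. For $r_0>0$ let
\[
\Omega=\{(x,y,s);\ (x,s),(y,s)\in V\cap\Sigma,\ |x-y|<r_0\}.
\]
The sign $\equiv$ between kernels means that every derivative of their difference is $O(k^{-\infty})$, locally uniformly.

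\begin{thm}\label{t-main}
Assume that $Y(q)$ holds on $D$. There are $r_0>0$, a phase $\varphi\in C^\infty(\Omega)$, and symbols $a\sim\sum_{j\ge0}k^{n-j}a_j$ and $g\sim\sum_{j\ge0}k^{n-j}g_j$ supported in a fixed compact subset of $\Omega$, with the following property. For every $N_0\ge1$, uniformly for $k^{-N_0}\le\lambda\le k^{1-1/N_0}$, we have on $D_0\times D_0$
\begin{align}
(\hat\Pi^{(q)}_{k,\le\lambda}I_k^*)(x,y)&\equiv\int e^{ik\varphi(x,y,s)}a(x,y,s,k)\,ds,\label{e-main1}\\
(I_k\hat\Pi^{(q)}_{k,\le\lambda}I_k^*)(x,y)&\equiv\int e^{ik\varphi(x,y,s)}g(x,y,s,k)\,ds.\label{e-main2}
\end{align}
The phase satisfies, with a constant $c>0$,
\begin{equation}\label{e-phase}
\begin{gathered}
\im\varphi\ge0,\qquad d_x\varphi|_{x=y}=-d_y\varphi|_{x=y}=\eta_s(x),\qquad \im\varphi+|\pr_s\varphi|\ge c|x-y|^2,\\
\varphi=\pr_s\varphi=0\iff x=y.
\end{gathered}
\end{equation}
If $q\ne n_-$, then $a=g=0$. If $q=n_-$, then for $x\in D_0$, with $\alpha_0=\alpha_0(x,\eta_s(x))$,
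\begin{equation}\label{e-lead}
a_0(x,x,s)=(2\pi)^{-n}\big|\det(M^\phi_x-2s\mathcal L_x)\big|\,\pi_{x,s}\,\alpha_0^*,\qquad g_0(x,x,s)=\alpha_0\,a_0(x,x,s).
\end{equation}
\end{thm}

The case $\lambda=k^{-N_0}$ contains \cite[Theorem 1.1]{H18}, where the derivative $\pr_x^\nu\pr_y^{\nu'}$ of the error is bounded by $Ck^{3n+|\nu|+2|\nu'|-N_0-2}$. The leading terms are displayed in \cite{H18} with $I_k$ and $I_k^*$ interchanged.

\subsection{Main results: the Szeg\H{o} kernel}
Put $\Pi_k=\Pi^{(q)}_{k,\le0}$. The next statement is \cite[Theorem 1.5]{H18}.

\begin{thm}\label{t-szego}
In the situation of Theorem \ref{t-main}, let $F_k$ be bounded operators on $L^2_{(0,q)}(X,L^k)$. Assume the following.
\begin{enumerate}
\item[(i)] $\hat F_k-I_k=O(k^{-\infty}):H^j_{\rm comp}(D)\to H^j_{\rm loc}(D)$ for all $j\ge0$.
\item[(ii)] For each $D''\Subset D$ there are $C,n_0$ and $p\in\mathbb N$ such that, for large $k$ and smooth $u$ supported in $D''$,
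\[
\|F_k(1-\Pi_k)u\|\le Ck^{n_0}\big((\Box^{(q)}_{b,k})^pu\,|\,u\big)^{1/2}.
\]
\item[(iii)] If $\chi_0,\chi_1\in C_0^\infty(D)$ and $\chi_1=1$ near $\supp\chi_0$, then $J_k=\chi_0F_k(1-\chi_1)$ satisfies $J_k\Pi_kJ_k^*\equiv0$ on $D\times D$.
\end{enumerate}
Then the localized kernel of $F_k\Pi_kF_k^*$ is $\equiv\int e^{ik\varphi}g\,ds$ on $D_0\times D_0$.
\end{thm}

We do not revisit the embedding theorems which \cite{H18} derives from these two results, nor its classification of equivalent phases.

\subsection{The method and its sources}
We rescale around the diagonal and expand in $k^{-1/2}$. The proof then has two main steps.

First, the leading term of the Laplacian is invertible in every degree other than $n_-$. With $\cD=\db_b+\db_b^*$, the expression $1-\cD\,\Box^{-1}\cD$ therefore makes sense in degree $n_-$ as a formal power series. This series is the projection we want.

Second, its kernel $K$ satisfies $\Box K+K\Box=0$. Each of the two terms has an infinitely degenerate ground state at leading order, but their sum is a harmonic oscillator transverse to the diagonal. A count of polynomial degrees now puts $K$ in the form $e^{ik\varphi}a$.

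Several ingredients are borrowed. Expansion around a rescaled model is the method of Dai, Liu and Ma \cite{DLM} and of Ma and Marinescu \cite{MM}; see also Hou \cite{Hou}. The CR scaling and the resulting upper bounds come from \cite{HM12}. Scaling gives the leading term for forms on complex manifolds in \cite{Chiang}, and for CR manifolds of high codimension in \cite{HY}. The formula for the projection is Kohn's, and Beals and Greiner \cite{BG} use it in the Heisenberg calculus. Neighbouring degrees also play a role in \cite{BS,H10,H18}, and equations in both variables determine the phase in \cite{BdMS,BS}. The degree count is modelled on formal WKB theory at a potential well \cite{HS,KS,LR}. A direct construction of the phase and amplitude for positive holomorphic line bundles is in \cite{BBS}. What we have not found elsewhere is the use of $\Box K+K\Box$ to pass from the rescaled expansion to the oscillatory integral, in any signature.

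Section \ref{s-pre} recalls the standard facts we use, and Section \ref{s-scale} sets up the scaling. The two steps above occupy Sections \ref{s-hodge} and \ref{s-phase}. The theorems are proved in Sections \ref{s-main} and \ref{s-szego}.

\section{Preliminaries}\label{s-pre}

\subsection{Notation and standard facts}
Throughout, $k$ is large, $m=n-1$, $h=1/k$ and $\ep=k^{-1/2}$. We write $\Box$ for the Kohn Laplacian, $\Pi_\lambda$ for $\Pi^{(q)}_{k,\le\lambda}$ and $dv_X=\varrho(x)dx$. We omit the hats.

A family of smooth functions is \emph{moderate} if each derivative is locally bounded by a power of $k$. It is \emph{negligible} if it is $\equiv0$. The inequality $\|f\|^2_{H^j}\le\|f\|_{L^2}\|f\|_{H^{2j}}$, applied after a cut-off, shows that
\begin{equation}\label{e-interp}
\text{a moderate family which is $O(k^{-\infty})$ in $L^2_{\rm loc}$ is negligible.}
\end{equation}

Call an operator \emph{small} if it is $O(k^{-\infty}):H^j_{\rm comp}\to H^j_{\rm loc}$ for all $j\in\mathbb Z$. We need three basic facts about semi-classical operators of order $0$; see \cite[Chapter 4]{Z}. If properly supported, they preserve moderate families and negligible families. They are small away from the diagonal. Finally, modulo a small operator, an amplitude $p(x,y,\eta,k)$ can be replaced by one independent of $y$, or by one independent of $x$. These are asymptotic respectively to
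\begin{equation}\label{e-red}
\sum_\nu\frac{(-ih)^{|\nu|}}{\nu!}\pr_\eta^\nu\pr_y^\nu p\,\big|_{y=x},\qquad
\sum_\nu\frac{(ih)^{|\nu|}}{\nu!}\pr_\eta^\nu\pr_x^\nu p\,\big|_{x=y}.
\end{equation}

We also use Kohn's estimate, in the following form.

\begin{thm}[Kohn]\label{t-kohn}
Let $U'\Subset U\subset\R^{2n-1}$ be open. Suppose given on $U$ a CR structure satisfying $Y(q)$, a Hermitian metric as above and a $(0,1)$ form $\vartheta$, all depending smoothly on a parameter in a compact set. Let $\Box_\vartheta$ be the Laplacian of $\db_b+\vartheta\wedge$ on $(0,q)$ forms. If $v\in L^2(U)$ and $\Box_\vartheta v\in H^j(U)$, then $v\in H^{j+1}(U')$ and
\[
\|v\|_{H^{j+1}(U')}\le C_j\big(\|\Box_\vartheta v\|_{H^j(U)}+\|v\|_{L^2(U)}\big),
\]
with $C_j$ independent of the parameter.
\end{thm}

See \cite[\S5.4]{FK} or \cite[\S\S8.3--8.4]{CS}, and \cite[\S2]{HM12} for its use in rescaled families. The constants depend only on the Levi eigenvalues and on finitely many derivatives of the coefficients. The term $\vartheta$ changes the square root of the energy by $O(\|v\|)$, so it does not affect the underlying $\frac12$-estimate. This theorem is the only place where $Y(q)$ enters.

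\subsection{The Dirac operator}
Let $Z_j=(W_{2j-1}+iW_{2j})/\sqrt2$, $1\le j\le m$, be an orthonormal frame of $T^{0,1}X$ over $D$, with the $W_j$ real. Complete the $W_j$ to a real orthonormal frame by $W_0$, with $\omega_0(W_0)=1$. The frame $e_j$ dual to $Z_j$ identifies $T^{*0,\bullet}X$ with a fixed graded space $\Lambda$.

For $Z\in T^{0,1}X$ we have $\gamma(Z)=iZ\phi$. Hence the localized $\db_{b,k}$, which is $\db_b+k\,\db_b\phi\wedge$, is built from the connection $\nabla=d-ik\gamma$:
\begin{equation}\label{e-dirac}
\cD:=\db_{b,k}+\db_{b,k}^*=\sum_{j=1}^{2m}c_j\nabla_{W_j}+(\text{a matrix independent of $k$}),\qquad \cD^2=\Box.
\end{equation}
Here $c_{2j-1}=(e_j^\wedge-e_j^{\wedge*})/\sqrt2$ and $c_{2j}=i(e_j^\wedge+e_j^{\wedge*})/\sqrt2$. These matrices are skew-adjoint, and $c_jc_l+c_lc_j=-\delta_{jl}$.

Let $\pr_W\eta_s$ be the derivative along $W$ of the coefficients of $\eta_s$ in the coordinates of $D$. Define real $2m\times2m$ matrices, depending on $(y,s)\in\Sigma$, by
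\[
G_{jl}=(\pr_{W_j}\eta_s)(W_l),\qquad B=G-G^t,\qquad\text{so that}\quad B_{jl}=d\eta_s(W_j,W_l).
\]
Integrability and $\gamma(Z)=iZ\phi$ show that $d\eta_s$ vanishes on pairs of $(0,1)$ vectors. The definitions give $-i\,d\eta_s(U,\overline{U'})=(M^\phi-2s\mathcal L)(U,\overline{U'})$. Let $\mu_1,\dots,\mu_m$ be the eigenvalues of this form. In a frame which diagonalizes it at the given point,
\begin{equation}\label{e-B}
B_{2j-1,2j}=-B_{2j,2j-1}=\mu_j,\qquad\text{and all other entries of $B$ vanish.}
\end{equation}
In particular $|B|=(-B^2)^{1/2}$ is smooth and positive definite on $\Sigma'$.

\section{The scaled Kohn Laplacian}\label{s-scale}

\subsection{Profiles}
Take $r_0$ so small that the closed $2r_0$-neighbourhoods of $D_0$ and of the projection of $V$ lie in $D$. Let $\chi\in C_0^\infty(\{|x|<r_0\})$ equal $1$ near $0$. Given $y\in D$, write
\[
x-y=\sum_{j=1}^{2m}w_jW_j(y)+tW_0(y),\qquad w=\ep z,\quad t=\ep^2\theta,\quad\hat z=(z,\theta).
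\]
For a form $u$ put $u_y(\hat z)=e^{-ik\langle\gamma(y),x-y\rangle}u(x)$. The \emph{profile} of a kernel $K$ is $k^{-n}K(\cdot,y)_y$. Since $k^ndv_X=\varrho(x)\varrho(y)^{-1}d\hat z$, the profile of the identity is $\delta(z)\delta(\theta)$.

Composing $K$ with $\nabla_{W_j}$ on the left means applying $\nabla_{W_j}$ in $x$. Composing on the right means applying $-(W_j+ik\gamma(W_j))$ in $y$, up to a zero order term independent of $k$. We have $t=\langle\omega_0(y),x-y\rangle$ and $\omega_0(W_j)=0$. So the chain rule shows that these two operations, multiplied by $\ep$, act on profiles respectively as
\begin{equation}\label{e-scaled}
\begin{split}
&\pr_{z_j}-\sum_lz_l\big((\pr_{W_l}\omega_0)(W_j)\,\pr_\theta+i(\pr_{W_l}\gamma)(W_j)\big)+O(\ep),\\
&\pr_{z_j}-\sum_lz_l\big((\pr_{W_j}\omega_0)(W_l)\,\pr_\theta+i(\pr_{W_j}\gamma)(W_l)\big)+O(\ep).
\end{split}
\end{equation}
The displayed coefficients are evaluated at $y$. The full coefficients are smooth in $\ep$ up to $\ep=0$.

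\subsection{Upper bounds}
\begin{lem}\label{l-upper}
Let $u$ be in the range of $\Pi_\lambda$, where $\lambda\le k$ and $\|u\|\le1$. Then $u$ is smooth on $D$, and $|\pr_x^\nu u|\le C_\nu k^{n/2+|\nu|}$ on compact sets. Moreover, for $y\in D_0$ and $|x-y|\le2r_0$,
\[
|\pr_{\hat z}^\nu u_y(\hat z)|\le C_\nu k^{n/2}\langle\hat z\rangle^{|\nu|}.
\]
In particular the kernel of $\Pi_\lambda$ is moderate on $D\times D$.
\end{lem}

\begin{proof}
On the ball $|\hat z|<2$ use the metric in which $\ep W_1,\dots,\ep W_{2m},\ep^2W_0$ are orthonormal. Then $k^{-1}\Box$ acts on $u_y$ as $\Box_\vartheta$, where $\vartheta$ is the $(0,1)$ part of $-ik(\gamma-\gamma(y))$. By \eqref{e-scaled} these data are smooth in $(y,\ep)$ up to $\ep=0$. The Levi form in the new frame equals the old one, so $Y(q)$ holds.

Since $\|(k^{-1}\Box)^ju\|\le1$, each $\Box_\vartheta^ju_y$ is $O(k^{n/2})$ in $L^2$ of the ball. Theorem \ref{t-kohn} on nested balls and Sobolev's lemma give $\pr^\nu u_y(0)=O(k^{n/2})$, locally uniformly in $y\in D$. This proves the first bound.

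Now let $x$ correspond to $\hat z$. The scalings centred at $x$ and at $y$ are both affine, so
\[
u_y(\hat z+\hat z')=c\,e^{i\langle\xi,\hat z'\rangle}u_x(E\hat z'),\qquad|c|=1,
\]
with a covector $\xi$ and a matrix $E$. The frames and the forms $\gamma$ at $x$ and $y$ differ by $O(|x-y|)$. Hence $\xi$ and $E$ are $O(1+|x-y|/\ep)=O(\langle\hat z\rangle)$, and differentiation at $\hat z'=0$ gives the second bound. The last assertion follows from the first by Cauchy--Schwarz, applied to an orthonormal basis of the range.
\end{proof}

\subsection{Formal series}
For $r\in\mathbb Z$, let $\cR^r$ be the Fr\'echet space of distributions on Euclidean space whose product with every polynomial lies in $H^r$. Thus $\bigcap_r\cR^r$ is the Schwartz space $\mathscr S$. Let $\cM$ be the space of formal series
\[
F=\sum_{j\ge0}\ep^jF_j(y,s,z),\qquad F_j\in C^\infty\big(\Sigma',\cR^{r_j}(\R^{2m})\otimes\End\Lambda\big)\ \text{ for some }r_j.
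\]
We say that $F$ has \emph{degree} $q$ if the ranges of its matrices lie in $\Lambda^q$. The variable $s$ is dual to $\theta$. If $F_j$ has compact support in $\Sigma'$, we put $\check F_j=\frac1{2\pi}\int e^{is\theta}F_j\,ds$.

Let $\mathscr A$ be the algebra of operators on kernels generated by $h$, $h\pr_x$, $h\pr_y$, and left and right multiplication by smooth matrix functions. On profiles, its elements are polynomials in $h,h\pr_y,h\pr_w,h\pr_t$ with smooth coefficients. Expand the coefficients at $w=t=0$ and substitute
\begin{equation}\label{e-subst}
h=\ep^2,\qquad w=\ep z,\qquad h\pr_w=\ep\pr_z,\qquad t=i\ep^2\pr_s,\qquad h\pr_t=is .
\end{equation}
This is a rescaling followed by a Fourier transform in $\theta$, so it respects products. It makes $\mathscr A$ act on $\cM$ by power series in $\ep$. Their coefficients are differential operators in $(y,s,z)$, polynomial in $z$.

By \eqref{e-dirac} and \eqref{e-scaled}, left and right composition with $h\cD$ act as $\ep\sL$ and $\ep\sR$, where $\sL$ and $\sR$ are power series with constant terms
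\begin{equation}\label{e-LR}
\sL_0F=\sum_jc_j\,\pr_j^LF,\quad\pr^L=\pr_z-iG^tz;\qquad
\sR_0F=\sum_j(\pr^R_jF)\,c_j,\quad\pr^R=\pr_z-iGz.
\end{equation}
Put $\sH=\sL^2$, which represents $k^{-1}\Box$ and preserves degrees.

For a semi-classical differential operator $Q$, let $\sR_Q$ be the action of right composition with $Q$. It preserves degrees and commutes with $\sL$. Let $\delta\in\cM$ stand for $\delta(z)\,{\rm Id}$. Then $\sR_Q\delta$ is the Fourier transform in $\theta$ of the profile of $Q$. Composing the identity with $\Box$ on either side gives the same kernel, so
\begin{equation}\label{e-delta}
\sR^2\delta=\sH\delta .
\end{equation}

To compare series with kernels we fix $D'\Subset D_0$.

\begin{defn}
Let $F\in\cM$ have all its coefficients supported in one compact subset of $\Sigma'$, and let $K$ be a $k$-dependent kernel supported in $|x-y|\le r_0$. We write $K=F+O(\ep^N)$ if
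\[
\ep^{-N}\Big(k^{-n}K(\cdot,y)_y-\sum_{j<N}\ep^j\check F_j(y,\cdot)\Big)
\]
is bounded in some $\cR^r(\R^{2m+1})$, uniformly in $k$ and $y\in D'$.
\end{defn}

\begin{lem}\label{l-rules}
{\rm(a)} For every such $F$ and every $N$ there is a kernel $K=F+O(\ep^N)$.

{\rm(b)} If $K=F+O(\ep^N)$, then $k^{-1}\Box K=\sH F+O(\ep^N)$. If the first remainder is bounded in $\mathscr S$, so is the second.

{\rm(c)} If $K=O(\ep^N)$ and $u$ is as in Lemma \ref{l-upper}, then $|(K(\cdot,y)\,|\,u)|\le Ck^{n/2}\ep^N$ for $y\in D'$.
\end{lem}

\begin{proof}
For (a), take the profile $\chi(x-y)\sum_{j<N}\ep^j\check F_j$, and note that $\chi=1$ for $|\hat z|\le c/\ep$.

For (b), cut off the coefficients of the scaled operator outside a neighbourhood of $|x-y|\le r_0$. They then differ from their Taylor polynomials in $\ep$ by $\ep^N$ times functions whose derivatives have polynomial growth in $\hat z$, uniformly in $\ep$. Such functions multiply each $\cR^r$ boundedly.

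For (c), let $f$ be the profile, and suppose $\ep^{-N}f$ is bounded in $\cR^{-r}$ with $r\ge0$. The pairing is that of $f$ with $v=\tilde\chi(x-y)\varrho(x)\varrho(y)^{-1}u_y$, where $\tilde\chi$ is a cut-off equal to $1$ near $|x-y|\le r_0$. By Lemma \ref{l-upper}, $\langle\hat z\rangle^{-r-2n}v$ is $O(k^{n/2})$ in $H^r$.
\end{proof}

\section{A formal Hodge decomposition theorem}\label{s-hodge}

\subsection{The model operators}
We have $[\pr_j^L,\pr_l^L]=-iB_{jl}$ and $[\pr_j^R,\pr_l^R]=iB_{jl}$. Put $C_B=-i\sum_{j<l}B_{jl}c_jc_l$. Then \eqref{e-LR} gives
\begin{equation}\label{e-squares}
\sH_0F=\sL_0^2F=-\tfrac12\sum_j(\pr_j^L)^2F+C_BF,\qquad
\sR_0^2F=-\tfrac12\sum_j(\pr_j^R)^2F+FC_B.
\end{equation}
Set $\Theta=C_B+\frac12\sum|\mu_j|$. In the frame of \eqref{e-B} we find $C_B=\sum\mu_j(e_j^\wedge e_j^{\wedge*}-\frac12)$. So the eigenvalue of $\Theta$ on $\bigwedge_{j\in J}e_j$ is
\[
\sum_{j\in J,\ \mu_j>0}|\mu_j|+\sum_{j\notin J,\ \mu_j<0}|\mu_j|.
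\]
Thus on $\Sigma'$ we have $\Theta\ge0$, the kernel of $\Theta$ is the range of $\pi=\pi_{y,s}$, and $\Theta\ge\mu:=\min|\mu_j|$ in all degrees other than $n_-$. The commutation relations give $\|\pr^L_{2j-1}f\|^2+\|\pr^L_{2j}f\|^2\ge|\mu_j|\|f\|^2$. Hence $\sH_0\ge\Theta$ as a quadratic form.

\begin{lem}\label{l-inv}
In every degree other than $n_-$, the map $\sH_0:\cR^{r+2}\to\cR^r$ is bijective for all $r\in\mathbb Z$. Its inverse is continuous and depends smoothly on $(y,s)\in\Sigma'$.
\end{lem}

\begin{proof}
Since $\sH_0\ge\mu$, its Friedrichs extension is invertible on $L^2$. Let $\sH_0f=v$ with $v\in\cR^0$. We use the weight argument of Combes and Thomas \cite{CT}. If $\Phi$ is real, bounded and Lipschitz, with $|d\Phi|^2\le\mu$, then
\[
\operatorname{Re}(e^\Phi v\,|\,e^\Phi f)=(\sH_0e^\Phi f\,|\,e^\Phi f)-\tfrac12\big\||d\Phi|e^\Phi f\big\|^2\ge\tfrac\mu2\|e^\Phi f\|^2 .
\]
Take $\Phi=\min\big(j,N\log(R+|z|^2)\big)$ with $R$ large, and let $j\to\infty$. This shows that $f\in\cR^0$.

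Write $\sH_0=E+E'$ with $E=1-\frac12\Delta$. By the Fourier transform, $E:\cR^{r+2}\to\cR^r$ is an isomorphism. The operator $E'$ has order one and polynomial coefficients, so it maps $\cR^{r+1}$ to $\cR^r$. Suppose that $f$ lies in some $\cR^{r'}$ and that $v=\sH_0f\in\cR^r$. Iterating $f=E^{-1}(v-E'f)$ gives $f\in\cR^{r+2}$. This proves surjectivity for $r\ge0$. It also proves injectivity, since $\sH_0$ is positive on $\mathscr S$. Surjectivity for $r<0$ follows by descending induction, because $v-\sH_0E^{-1}v\in\cR^{r+1}$.

All these bounds are locally uniform in $(y,s)$. The resolvent identity then gives smoothness.
\end{proof}

\subsection{The formal projection}
By Lemma \ref{l-inv} and a Neumann series in $\ep$, the operator $\sH$ is invertible on the elements of $\cM$ of any degree other than $n_-$. If $F$ has degree $n_-$, then $\sL F$ has components of degrees $n_-\pm1$ only. We may therefore define
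\[
\sP=1-\sL\sH^{-1}\sL\ \ \text{in degree }n_-,\qquad\sP=0\ \ \text{in the other degrees}.
\]
The operators $\sH^{-1}$ and $\sP$ are \emph{local}: the value at $(y,s)$ of a coefficient of $\sH^{-1}F$ or $\sP F$ depends only on finitely many derivatives at $(y,s)$ of finitely many $F_j$.

\begin{prop}\label{p-hodge}
We have $\sH\sP=\sP\sH=0$, and $\sP$ commutes with every $\sR_Q$. For each $F\in\cM$ and $p\ge1$ there is $F^{(p)}\in\cM$, of the same degree as $F$ and with no larger support in $\Sigma'$, such that
\begin{equation}\label{e-hodge}
F=\sP F+\sH^pF^{(p)}.
\end{equation}
Moreover,
\begin{equation}\label{e-two}
(\sL^2+\sR^2)\,\sP\delta=0.
\end{equation}
\end{prop}

\begin{proof}
The first assertions hold because $\sH=\sL^2$, and because $\sR_Q$ commutes with $\sL$ and preserves degrees. In degree $n_-$ take $F^{(p)}=\sL\sH^{-p-1}\sL F$. This has degree $n_-$, since the parts of $\sL$ coming from $\db_{b,k}$ and $\db_{b,k}^*$ have square zero and commute with $\sH$. In the other degrees take $F^{(p)}=\sH^{-p}F$. Finally, \eqref{e-delta} gives $\sR^2\sP\delta=\sP\sR^2\delta=\sP\sH\delta=0$.
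\end{proof}

\section{The phase function}\label{s-phase}

Define, with the bilinear pairing on $\mathbb C^{2m}$,
\[
\psi_2(z)=\tfrac12\langle Gz,z\rangle+\tfrac i4\langle|B|z,z\rangle .
\]
Conjugation by $e^{i\psi_2}$ turns $\pr^L$ into $\pr_z-\frac12(|B|-iB)z$, and $\pr^R$ into $\pr_z-\frac12(|B|+iB)z$. We have $(|B|+iB)(|B|-iB)=0$ and $\operatorname{tr}|B|=2\sum|\mu_j|$. So \eqref{e-squares} becomes
\begin{equation}\label{e-conj}
\begin{split}
e^{-i\psi_2}\sL_0^2\,e^{i\psi_2}f&=-\tfrac12\Delta f+\tfrac12\langle(|B|-iB)z,\pr_z\rangle f+\Theta f,\\
e^{-i\psi_2}\sR_0^2\,e^{i\psi_2}f&=-\tfrac12\Delta f+\tfrac12\langle(|B|+iB)z,\pr_z\rangle f+f\Theta .
\end{split}
\end{equation}
The imaginary terms cancel in the sum, which is
\begin{equation}\label{e-T0}
\sT_0f=-\Delta f+\mathsf Nf+\Theta f+f\Theta,\qquad\mathsf N=\langle|B|z,\pr_z\rangle .
\end{equation}
The Hermite polynomials for the weight $|e^{i\psi_2}|^2=e^{-\langle|B|z,z\rangle/2}$ diagonalize $-\Delta+\mathsf N$. Those of positive degree have positive eigenvalue, and $f\mapsto\Theta f+f\Theta$ is non-negative. A tempered distribution is determined by its Hermite coefficients, so we obtain:
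\begin{equation}\label{e-herm}
\text{if $e^{i\psi_2}f\in\mathscr S'$ and $\sT_0f$ is a polynomial of degree $\le j$, then so is $f$.}
\end{equation}

Let $\cW$ be the space of formal power series in $(w,h)$ with coefficients in $C^\infty(\Sigma',\End\Lambda)$. Let $\cP_j$ be the space of polynomials in $z$ with such coefficients, of degree at most $j$ and of the same parity as $j$. Since $h^lw^\nu=\ep^{2l+|\nu|}z^\nu$, we have
\[
\cW=\Big\{\sum_j\ep^jf_j;\ f_j\in\cP_j\Big\}.
\]
We consider scalar series $\psi=\psi_2+\psi_3+\cdots$, where $\psi_l(y,s,w)$ is a homogeneous polynomial of degree $l$ in $w$, smooth on $\Sigma'$. Then $e^{i\psi/h}=e^{i\psi_2(z)}\exp\big(i\sum_{l\ge3}\ep^{l-2}\psi_l(z)\big)$, so $e^{i\psi/h}\cW\subset\cM$.

\begin{lem}\label{l-class}
If $Q\in\mathscr A$, then $e^{-i\psi/h}Qe^{i\psi/h}$ preserves $\cW$. If the semi-classical principal symbol of $Q$ is scalar, this operator equals $b+hQ'$, where $b$ is a scalar power series in $w$ and $Q'$ preserves $\cW$.
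\end{lem}

\begin{proof}
In \eqref{e-subst}, conjugation replaces $t$, $h\pr_w$ and $h\pr_y$ by
\[
ih\pr_s-\pr_s\psi,\qquad h\pr_w+i\pr_w\psi,\qquad h\pr_y+i\pr_y\psi .
\]
Each of these preserves $\cW$, and acts modulo $h$ as multiplication by a scalar series. The first raises the order in $\ep$ by two, so Taylor series in $t$ converge formally.
\end{proof}

We come to the central point of the proof.

\begin{thm}\label{t-wkb}
One can choose $\psi_3,\psi_4,\dots$ so that $\sP\delta=e^{i\psi/h}f$ with $f\in\cW$. The constant term of $f$ is $(2\pi)^{-m}|\mu_1\cdots\mu_m|\,\pi$.
\end{thm}

\begin{proof}
Put $\sT=e^{-i\psi/h}(\sL^2+\sR^2)e^{i\psi/h}=\sum_{j\ge0}\ep^j\sT_j$. Its constant term is \eqref{e-T0}. The operator $h(\sL^2+\sR^2)$ represents $K\mapsto h^2(\Box K+K\Box)$, whose principal symbol is scalar by \eqref{e-dirac}. Lemma \ref{l-class} gives $\sT=h^{-1}b+\sT'$, where $\sT'$ preserves $\cW$.

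We first arrange that $b=0$. Its homogeneous part $b_l$ is the part of degree $l$ in the coefficient of $\ep^{l-2}$ in $\sT({\rm Id})$. Thus $b_0=b_1=0$, and $b_2=0$ by \eqref{e-T0}. Now add to $\psi$ a homogeneous polynomial $\tau$ of degree $l\ge3$. This changes $\sT$ by $i\ep^{l-2}[\sT_0,\tau]+O(\ep^{l-1})$. So it leaves $b_j$ unchanged for $j<l$, and adds $i\mathsf N\tau$ to $b_l$. On homogeneous polynomials of degree $l$, the eigenvalues of $\mathsf N$ are positive, so $\mathsf N$ has a smooth inverse. Choosing $\psi_3,\psi_4,\dots$ in turn, we get $b=0$. Then $\sT$ preserves $\cW$, that is, $\sT_j\cP_l\subset\cP_{j+l}$.

Write $e^{-i\psi/h}\sP\delta=\sum\ep^jf_j$. Each $e^{i\psi_2}f_j$ is a tempered distribution depending smoothly on $(y,s)$. The substitution $(\ep,z)\mapsto(-\ep,-z)$ fixes $\delta$, $\psi/h$ and the action of $\mathscr A$. It changes the sign of $\sL$, and hence commutes with $\sP$. So $f_j$ has the parity of $j$. By \eqref{e-two},
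\[
\sT_0f_j=-\sum_{l<j}\sT_{j-l}f_l .
\]
Induction on $j$ and \eqref{e-herm} now give $f_j\in\cP_j$.

In particular $f_0$ is constant in $z$, and $\Theta f_0+f_0\Theta=0$. Therefore $f_0=\kappa\pi$ with a scalar $\kappa$. By \eqref{e-hodge}, $\delta-\kappa e^{i\psi_2}\pi$ is in the range of $\sH_0$. By \eqref{e-conj}, the symmetric operator $\sH_0$ annihilates the Schwartz function $e^{i\psi_2}\pi$. Pairing the two gives
\[
1=\kappa\int e^{-\langle|B|z,z\rangle/2}dz=\kappa\,(2\pi)^m|\mu_1\cdots\mu_m|^{-1}.\qedhere
\]
\end{proof}

\section{Asymptotics for forms of low energy}\label{s-main}

We now prove Theorem \ref{t-main}, with $\psi$ as in Theorem \ref{t-wkb}.

\subsection{The series attached to $I_k^*$}
We may multiply $\alpha$ by a cut-off without changing it over $D_0$, and put the difference into $\beta$. So we assume that $\alpha$ is supported in a compact subset of $V$. Let $\Sigma_0$ be the intersection of that set with $\Sigma$.

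By \eqref{e-red}, modulo a small operator, $I_k^*$ has the kernel
\[
K_I(x,y)=\frac{\chi(x-y)}{\varrho(y)}\Big(\frac k{2\pi}\Big)^{2n-1}\int e^{ik\langle x-y,\eta\rangle}(A+A')(y,\eta,k)\,d\eta .
\]
Here $A\sim\sum k^{-j}A_j$ comes from $\alpha$, with $A_0=\alpha_0^*$ and $\supp A_j\subset\supp\alpha$. The symbol $A'$ comes from $\beta$. Each term of its expansion vanishes near $\Sigma\cap T^*D_0$.

Identify $\zeta\in\R^{2m}$ with the covector at $y$ taking the value $\zeta_j$ on $W_j$ and $0$ on $W_0$. Substitute $\eta=\eta_s(y)+\ep\zeta$, so that $d\eta=\varrho(y)\ep^{2m}d\zeta\,ds$. The profile of $K_I$ is then $\chi(x-y)$ times the inverse Fourier transform in $(\zeta,s)$ of $(A+A')(y,\eta_s(y)+\ep\zeta,k)$.

Apply Taylor's formula in $\ep$. The remainder of order $N$ and its derivatives in $(\zeta,s)$ are $O(\ep^N\langle\zeta\rangle^N)$. So its inverse Fourier transform is $O(\ep^N)$ in $\cR^{-N-2n}$. For $y\in D'$ the symbol $A'$ contributes nothing to the Taylor polynomial. Hence, for every $N$,
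\begin{equation}\label{e-sigma}
K_I=\sigma+O(\ep^N),\qquad
\sigma=\sum_{j,\nu}\frac{\ep^{2j+|\nu|}}{\nu!}\,\pr_\zeta^\nu A_j(y,\eta_s(y)+\zeta)\big|_{\zeta=0}\,(-i\pr_z)^\nu\delta(z).
\end{equation}
The series $\sigma$ has degree $q$ and is supported in $\Sigma_0$.

\begin{lem}\label{l-Psigma}
We have $\sP\sigma=e^{i\psi/h}\mathsf a$, where $\mathsf a\in\cW$ is supported in $\Sigma_0$. If $q\ne n_-$, then $\mathsf a=0$. If $q=n_-$, the constant term of $\mathsf a$ is $(2\pi)^{-m}|\mu_1\cdots\mu_m|\,\pi\,\alpha_0^*(y,\eta_s(y))$.
\end{lem}

\begin{proof}
We must show that the coefficient of $\ep^j$ in $e^{-i\psi/h}\sP\sigma$ is a polynomial of degree at most $j$, with the parity of $j$. This can be checked one point $(y,s)$ at a time. Since $\sP$ is local, we may replace finitely many $A_l$ by their Taylor polynomials in $\eta$ at $\eta_s(y)$, and the others by zero. Then $\sigma=\sR_Q\delta$ for a semi-classical differential operator $Q$. So $\sP\sigma=\sR_Q\sP\delta$, which lies in $e^{i\psi/h}\cW$ by Theorem \ref{t-wkb} and Lemma \ref{l-class}. The other assertions follow from the definition of $\sP$, its locality, and $\sigma_0=\delta\,\alpha_0^*$.
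\end{proof}

\subsection{The approximate kernel}
By Borel's lemma, choose a smooth function $\psi(y,s,w)$ whose Taylor series at $w=0$ is the formal series $\psi$. Likewise choose a classical symbol $\tilde a(y,s,w,k)$, supported over $\Sigma_0$, whose expansion in $(w,h)$ is $\mathsf a$. Take $\tilde a=0$ if $\mathsf a=0$. Put
\begin{equation}\label{e-S}
\varphi=\langle\eta_s(y),x-y\rangle+\psi(y,s,w),\qquad
a=\frac{k^n}{2\pi}\chi(x-y)\,\tilde a,\qquad
S(x,y)=\int e^{ik\varphi}a\,ds .
\end{equation}
Decrease $r_0$ so that $a$ has compact support in $\Omega$, and so that $\im\psi\ge c|w|^2$ whenever $(y,s)\in\overline V\cap\Sigma$ and $|x-y|\le2r_0$. We have $\psi=O(|w|^2)$ and $\pr_s\varphi=t+O(|w|^2)$. Therefore
\[
\im\varphi+|\pr_s\varphi|\ge c'\big(|t|+|w|^2\big),
\]
and \eqref{e-phase} follows. Lemma \ref{l-Psigma} gives the formula for $a_0$ in \eqref{e-lead}.

The profile of $S$ is $\frac1{2\pi}\chi(x-y)\int e^{is\theta}e^{ik\psi(y,s,\ep z)}\tilde a(y,s,\ep z,k)\,ds$. The function $\ep^{-2}\psi(y,s,\ep z)$ is smooth up to $\ep=0$. On the support, each derivative of $e^{ik\psi(y,s,\ep z)}$ in $(\ep,s,z)$ is bounded by a polynomial times $e^{-c|z|^2}$. Taylor's formula in $\ep$ thus gives, for every $N$,
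\begin{equation}\label{e-Sexp}
S=\sP\sigma+O(\ep^N),\qquad\text{with the remainder bounded in $\mathscr S$.}
\end{equation}

\begin{prop}\label{p-est}
Let $p\ge1$. Uniformly for $y\in D'$ and $0\le\lambda\le k^{1-1/N_0}$,
\[
\|\Box^pS(\cdot,y)\|=O(k^{-\infty}),\qquad\|\Pi_\lambda(I_k^*-S)(\cdot,y)\|=O(k^{-\infty}).
\]
\end{prop}

\begin{proof}
The first estimate follows from \eqref{e-Sexp}, Lemma \ref{l-rules}(b) and $\sH\sP=0$.

For the second, fix $p$ and $N$. Write $\sigma=\sP\sigma+\sH^p\sigma^{(p)}$ as in \eqref{e-hodge}, and choose a kernel $K=\sigma^{(p)}+O(\ep^N)$. By \eqref{e-sigma}, \eqref{e-Sexp} and Lemma \ref{l-rules}(b),
\[
K_I-S-(k^{-1}\Box)^pK=O(\ep^N).
\]
Let $u$ be a unit vector in the range of $\Pi_\lambda$. Then $(k^{-1}\Box)^pu$ lies in that range and has norm at most $(\lambda/k)^p$. Move $\Box^p$ onto $u$ and apply Lemma \ref{l-rules}(c) twice:
\[
\big|\big((K_I-S)(\cdot,y)\,|\,u\big)\big|\le Ck^{n/2}\big(\ep^N+(\lambda/k)^p\big).
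\]
The operator $I_k^*-K_I$ is small and properly supported. It contributes $O(k^{-\infty})$, by Lemma \ref{l-upper}. Since $N$ and $p$ are arbitrary and $\lambda/k\le k^{-1/N_0}$, the estimate follows.
\end{proof}

\subsection{End of the proof of Theorem \ref{t-main}}
The form $S(\cdot,y)$ is smooth with compact support, so it is in the domain of $\Box$. If $\lambda\ge k^{-N_0}$, the spectral theorem gives
\[
\|(1-\Pi_\lambda)S(\cdot,y)\|\le k^{N_0}\|\Box S(\cdot,y)\|=O(k^{-\infty}).
\]
With Proposition \ref{p-est}, this yields $\|(\Pi_\lambda I_k^*-S)(\cdot,y)\|=O(k^{-\infty})$ for $y\in D'$. Both kernels are moderate, the first by Lemma \ref{l-upper}. As $D'\Subset D_0$ is arbitrary, \eqref{e-interp} shows that $\Pi_\lambda I_k^*\equiv S$ on $D\times D_0$. This proves \eqref{e-main1}. It also shows that $I_k\Pi_\lambda I_k^*\equiv I_kS$ there.

It remains to compute $I_kS$. Let $A^\sharp(x,\eta,k)$ be the classical symbol of $I_k$ given by the first formula in \eqref{e-red}. Its leading term is $\alpha_0$ on $\Sigma\cap T^*D_0$. Fix $(y,s)$ and regard $v=e^{ik\psi}a$ as a function of $x$. Since $d_x\psi=O(|w|)$ and $\im\psi\ge c|w|^2$, we have $\pr_x^\nu v=O(k^{n+|\nu|/2})$. Put $D_x=-i\pr_x$. Up to a negligible term,
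\[
I_k(e^{ik\varphi}a)=e^{ik\langle\eta_s(y),x-y\rangle}A^\sharp(x,\eta_s(y)+hD_x,k)\,v .
\]
Expand the symbol to order $N$ in $hD_x$. The remainder is at most $Ch^N\|v\|_{H^{N+2n}}$, so
\begin{equation}\label{e-IS}
I_k(e^{ik\varphi}a)=e^{ik\varphi}\sum_{|\nu|<N}\frac1{\nu!}\,\pr_\eta^\nu A^\sharp(x,\eta_s(y),k)\,(hD_x+d_x\psi)^\nu a+O(k^{2n-N/2}).
\end{equation}

In the term of index $\nu$, the coefficient of $k^{n-j}$ vanishes to order at least $|\nu|-2j$ at $w=0$. For each $j$, let $g_j$ be a Borel sum over $\nu$ of these coefficients, with support in that of $a$. Let $g\sim\sum k^{n-j}g_j$. Since $|w|^le^{-k\im\psi}=O(k^{-l/2})$, formula \eqref{e-IS} gives $I_k(e^{ik\varphi}a)=e^{ik\varphi}g+O(k^{-\infty})$. Integrating in $s$ and using \eqref{e-interp}, we obtain
\begin{equation}\label{e-g}
I_kS\equiv\int e^{ik\varphi}g\,ds .
\end{equation}
On the diagonal only $\nu=0$ contributes to $g_0$, so $g_0=\alpha_0a_0$ there. This proves \eqref{e-main2} and \eqref{e-lead}, and completes the proof of Theorem \ref{t-main}.\qed

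\section{Asymptotics of the Szeg\H{o} kernel}\label{s-szego}

\begin{proof}[Proof of Theorem \ref{t-szego}]
Given $\chi_0\in C_0^\infty(D)$, choose $\chi_1$ as in (iii), with $\chi_0I_k(1-\chi_1)=0$. Then
\[
\chi_0(F_k-I_k)\Pi_k=\chi_0(F_k-I_k)\chi_1\Pi_k+J_k\Pi_k .
\]
For every $j$, both terms are $O(k^{-\infty})$ from $L^2(X)$ to $H^j$. For the first term this follows from (i) and Lemma \ref{l-upper}. For the second it follows from (iii), since $(J_k\Pi_k)(J_k\Pi_k)^*=J_k\Pi_kJ_k^*$. Also, $\chi_0I_k\Pi_k:L^2(X)\to H^j$ is bounded by a power of $k$. Hence $F_k\Pi_kF_k^*\equiv I_k\Pi_kI_k^*$ on $D\times D$.

Now let $y\in D'$. Modulo $O(k^{-\infty})$ in $L^2_{\rm loc}(D)$, we have
\[
I_k\Pi_kI_k^*(\cdot,y)=I_k\Pi_kS(\cdot,y)=F_k\Pi_kS(\cdot,y)=F_kS(\cdot,y)=I_kS(\cdot,y).
\]
The first equality is Proposition \ref{p-est} with $\lambda=0$, and the second was just proved. The third follows from (ii) and the first estimate of Proposition \ref{p-est}. The fourth follows from (i). We conclude by \eqref{e-interp} and \eqref{e-g}.
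\end{proof}

\end{document}
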